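\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\Box$\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cell}{\mathrm{cell}}

\begin{document}

\title{Erd\H{o}s--Stone and Erd\H{o}s--Hajnal type problems for uniform
hypergraphs\thanks{\textbf{AMS MSC:} 05C35; 05C50; 05C65; 05D10.
\textbf{Keywords:} \textit{blow-up; Tur\'an density; $p$-spectral radius;
forbidden induced subgraph; entropy.}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a $k$-uniform hypergraph with Tur\'an density $\pi(F)$. Write
$t_F(n,\eps)$ for the largest $t$ such that every $k$-graph of order $n$ and
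density at least $\pi(F)+\eps$ contains the blow-up of $F$ with parts of size
$t$. For graphs, Chv\'atal and Szemer\'edi found the order of this function in
both $n$ and $\eps$. For hypergraphs, Mubayi recently found its order in $n$.
Our two principal results are:

(I) If $F$ has $k+1$ vertices, if $F$ is the Fano plane, or, more generally than
the latter, if the supersaturation of $F$ is linear, then for small $\eps$ and
large $n$,
\[
t_F(n,\eps)=\Theta_F\left(\left(\frac{\log n}{\log(1/\eps)}\right)^{1/(k-1)}\right).
\]
This covers the tetrahedron, although its Tur\'an density is not used. The same
holds with the normalized $p$-spectral radius, $p>1$, in place of the density.

(II) For every $k\geq3$ and every $k$-graph $H$ there is $\delta>0$ such that
every $k$-graph of large order $n$ with no induced $H$ contains a complete or
empty $k$-partite subgraph with parts of size $(\log n)^{1/(k-1)+\delta}$.
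Conlon, Fox and Sudakov proved this for $k=3$ and conjectured it for all $k$.

Both results come from one entropy inequality.
\end{abstract}

\section{Introduction}

A $k$\emph{-graph} is a $k$-uniform hypergraph, where $k\geq2$. The
\emph{density} of a $k$-graph $G$ of order $n$ is $\rho(G)=k!\,e(G)/n^k$. For
$p\geq1$, its $p$\emph{-spectral radius}, introduced in \cite{KLM}, is
\[
\lambda^{(p)}(G)=\max\Big\{k!\sum_{e\in E(G)}\prod_{v\in e}x_v:\
|x_1|^p+\cdots+|x_n|^p=1\Big\}.
\]
A constant vector shows that $\lambda^{(p)}(G)\geq\rho(G)n^{k-k/p}$.

Throughout, $F$ is a $k$-graph with at least one edge, and $\pi(F)<1$ is its
Tur\'an density. The \emph{blow-up} $F(t)$ is obtained by replacing the vertices
of $F$ with disjoint $t$-sets and its edges with complete $k$-partite $k$-graphs.

Kang and Nikiforov \cite{KN} asked which subgraphs must appear when the size or
the $p$-spectral radius of a graph passes the Tur\'an threshold. They emphasized
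subgraphs whose order grows with $n$, and worked with $2$-graphs, where a
detailed theory was available. For hypergraphs, the first question of this kind
is the following.\medskip

\emph{How large a blow-up of $F$ is forced in a $k$-graph of order $n$ whose
density, or normalized $p$-spectral radius, is at least $\pi(F)+\eps$?}\medskip

Let $t_F(n,\eps)$ be the largest $t$ such that $F(t)\subset G$ for every
$k$-graph $G$ of order $n$ with $\rho(G)\geq\pi(F)+\eps$. Following work of
Bollob\'as, Erd\H{o}s and Simonovits \cite{BE,BES}, the order of this function
for graphs was determined by Chv\'atal and Szemer\'edi \cite{CS}.\medskip

\textbf{Theorem A} \emph{If $F$ is a complete $2$-graph, $\eps$ is small and $n$
is large, then $t_F(n,\eps)=\Theta_F(\log n/\log(1/\eps))$.}\medskip

For $k\geq3$ even the dependence on $n$, conjectured in \cite{BES}, stayed open
for fifty years. It was settled by Mubayi \cite{Mub26}, who extended a theorem of
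Nikiforov \cite{Nik08} to hypergraphs and thereby answered a question of R\"odl
and Schacht \cite{RS}.\medskip

\textbf{Theorem B} \emph{For every $k$-graph $F$ of order $h$ and every
$\gamma>0$ there is $b=b(F,\gamma)>0$ such that every $k$-graph of sufficiently
large order $n$ with at least $\gamma n^h$ copies of $F$ contains $F(t)$ for some
$t\geq b(\log n)^{1/(k-1)}$.}\medskip

With the supersaturation theorem, this gives the order of $t_F(n,\eps)$ for fixed
$\eps$. The dependence on $\eps$ is a separate matter. Even for triangles, the
estimate $b\geq\gamma^{1/2+o(1)}$ of Fox, Wigderson and Zhou \cite{FWZ} is
exponentially weaker than what is needed to recover Theorem A in this way. Our
first result is an analogue of Theorem A in every uniformity.

\begin{theorem}\label{simplex}
Let $F$ be a $k$-graph of order $k+1$. There are $c,C,\eps_0>0$, depending only
on $F$, such that if $0<\eps<\eps_0$ and $n>n_0(F,\eps)$, then
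\begin{equation}\label{CSz}
c\left(\frac{\log n}{\log(1/\eps)}\right)^{1/(k-1)}\leq t_F(n,\eps)\leq
C\left(\frac{\log n}{\log(1/\eps)}\right)^{1/(k-1)}.
\end{equation}
\end{theorem}

The theorem applies to the tetrahedron $K_4^{(3)}$, and to $K_{k+1}^{(k)}$ for
all $k$. Its proof needs neither the value of $\pi(F)$ nor any information about
the extremal hypergraphs.

Section \ref{ES} extends (\ref{CSz}) to a second class of hypergraphs and to the
$p$-spectral radius. Section \ref{EH} applies the same method to forbidden induced
subgraphs, where it proves a conjecture of Conlon, Fox and Sudakov. The inequality
behind all these results is stated in Section \ref{abs}.

\section{\label{ES}Erd\H{o}s--Stone type theorems}

\subsection{Linear supersaturation}

Write $d(F,G)$ for the probability that a uniformly random map $V(F)\to V(G)$ is
a homomorphism. Call $F$ \emph{linearly supersaturated} if there is $a>0$ such
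that
\begin{equation}\label{lin}
d(F,G)\geq a\,(\rho(G)-\pi(F))\qquad\text{for every $k$-graph }G.
\end{equation}
Both sides of (\ref{lin}) are unchanged when $G$ is replaced with $G(t)$, so only
large $G$ matter.

\begin{theorem}\label{linear}
The conclusion of Theorem \ref{simplex} holds for every linearly supersaturated
$k$-graph $F$.
\end{theorem}

Condition (\ref{lin}) is related to the joints studied in \cite{KN}. Erd\H{o}s
\cite{Erd69} proved that every large graph above the Tur\'an threshold for
$K_{r+1}$ has an edge in $\Omega(n^{r-1})$ copies of $K_{r+1}$. Deleting such
edges one at a time gives (\ref{lin}) for $K_{r+1}$, so Theorem \ref{linear}
contains Theorem A. A counting theorem of Mubayi \cite{Mub13} provides a
$3$-uniform example.

\begin{corollary}\label{fano}
The Fano plane is linearly supersaturated. Hence the largest blow-up of it forced
by density $3/4+\eps$ has parts of size
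$\Theta\big(\sqrt{\log n/\log(1/\eps)}\big)$, for small $\eps$ and large $n$.
\end{corollary}

We expect (\ref{CSz}) to hold for every $F$, but we have not proved this. In
particular, we do not settle the case of $K_h^{(k)}$ with $k\geq3$ and
$h\geq k+2$. In general we have the following.

\begin{theorem}\label{general}
Let $F$ be any $k$-graph, with $m$ edges. There are $c,C,\eps_0>0$, depending
only on $F$, such that if $0<\eps<\eps_0$ and $n>n_0(F,\eps)$, then
\[
c\,(\eps^m\log n)^{1/(k-1)}\leq t_F(n,\eps)\leq
C\left(\frac{\log n}{\log(1/\eps)}\right)^{1/(k-1)}.
\]
\end{theorem}

\subsection{The $p$-spectral radius}

Nikiforov \cite{NikA} showed that for $p>1$ the spectral and the ordinary Tur\'an
densities coincide. The sizes of the forced blow-ups agree as well.

\begin{theorem}\label{spectral}
Let $F$ have order $k+1$ or be linearly supersaturated. There are $c,\eps_0>0$,
depending only on $F$, with the following property. If $p>1$, $0<\eps<\eps_0$,
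and $G$ is a $k$-graph of order $n>n_0(F,\eps,p)$ with
\[
\lambda^{(p)}(G)\geq(\pi(F)+\eps)\,n^{k-k/p},
\]
then $G$ contains $F(t)$ for some $t\geq c\,(\log n/\log(1/\eps))^{1/(k-1)}$.
\end{theorem}

By the upper bound in (\ref{CSz}), only the constant $c$ can be improved. The
case $p=1$ must be excluded, as a fixed large clique with isolated vertices shows.

\subsection{Hypergraphs with many copies of $F$}

The method also yields an explicit form of Theorem B, in which $\gamma$ may tend
to zero as $n$ grows.

\begin{theorem}\label{blow}
Let $F$ be a $k$-graph with $h$ vertices and $m$ edges. If $G$ is a $k$-graph of
order $n$, with $d(F,G)\geq\gamma>0$ and
\[
n>11h^2t\,\exp\big(2^km\,t^{k-1}/\gamma\big),
\]
then $G$ contains $F(t)$.
\end{theorem}

The qualitative content of Theorem \ref{blow} belongs to Mubayi. We do not use
his theorem, and we have not compared the two proofs.

\section{\label{EH}Forbidden induced subgraphs}

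\subsection{Homogeneous $k$-partite subgraphs}

Call disjoint vertex sets $U_1,\ldots,U_k$ of a $k$-graph \emph{homogeneous} if
either all or none of the $k$-sets meeting every $U_i$ are edges. By a theorem of
Erd\H{o}s \cite{Erd64}, every $k$-graph of order $n$ has homogeneous sets of size
$\Omega((\log n)^{1/(k-1)})$, and random $k$-graphs show that this is tight.
R\"odl and Schacht \cite{RS} showed that for $k=3$ a forbidden induced subgraph
improves the bound by an unbounded factor. Conlon, Fox and Sudakov \cite{CFS}
improved the exponent.\medskip

\textbf{Theorem C} \emph{For every $3$-graph $H$ there is $\delta>0$ such that
every $3$-graph of large order $n$ with no induced $H$ has three homogeneous sets
of size at least $(\log n)^{1/2+\delta}$.}\medskip

They conjectured that the exponent $1/(k-1)$ can be improved in the same way for
all $k\geq4$. We prove this.

\begin{theorem}\label{eh}
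Let $h\geq k\geq3$ and $m=\binom hk$. There is $c>0$ with the following property.
If $H$ is a $k$-graph of order $h$, and $G$ is a $k$-graph of sufficiently large
order $n$ with no induced $H$, then $G$ has $k$ homogeneous sets, each of size at
least
\[
c\left(\frac{\log n}{\log\log n}\right)^{1/(k-1-1/m)}.
\]
\end{theorem}

\subsection{Almost homogeneous sets}

Call a vertex set $U$ \emph{$\eps$-homogeneous} if it spans at most
$\eps\binom{|U|}k$ or at least $(1-\eps)\binom{|U|}k$ edges. R\"odl \cite{Rod}
proved that graphs with a forbidden induced subgraph have $\eps$-homogeneous sets
of linear size. For $3$-graphs, Amir, Shapira and Tyomkyn \cite{AST} found that
the correct order is $\log n$. The next theorem gives the order for every $k$.

\begin{theorem}\label{rodl}
Let $k\geq3$ and $\eps>0$, and let $H$ be a $k$-graph of order $h\geq k$. There
is $c>0$ such that every $k$-graph of sufficiently large order $n$ with no
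induced $H$ has an $\eps$-homogeneous set of size at least $c(\log n)^{1/(k-2)}$.
\end{theorem}

A standard construction shows that this is tight. Take a uniformly random
$(k-1)$-graph, and let $G$ consist of the $k$-sets containing an odd number of its
edges. Every $k+1$ vertices span an even number of edges of $G$, so $G$ omits an
induced subgraph. By the bounded differences inequality, a given $u$-set is
$1/4$-homogeneous with probability $\exp(-\Omega(u^{k-1}))$. Hence, with high
probability, all such sets have size $O((\log n)^{1/(k-2)})$. The same estimate
shows that the exponent in Theorem \ref{eh} cannot exceed $1/(k-2)$ in general.
We do not determine its best value.

\section{\label{abs}An abstract conditioning theorem}

Let $V$ be a set of size $n$. An \emph{array} is a matrix
$\mathbf x=(x_{a,i})\in V^{h\times T}$. For $i\in[T]^h$, the $i$th
\emph{transversal} of $\mathbf x$ is
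$\mathbf x_i=(x_{1,i_1},\ldots,x_{h,i_h})$. Given a nonempty set $S\subset V^h$,
define $\kappa_T(S)$ by letting $\exp(-\kappa_T(S))$ be the proportion of arrays
that have all their transversals in $S$.

We need the same notion for distributions. Say that a probability distribution
$\mu$ on arrays \emph{extends} a distribution $\nu$ on $V^h$ if every transversal
has law $\nu$ under $\mu$. With $\Ent$ denoting Shannon entropy, put
\[
D(\mu)=hT\log n-\Ent(\mu),\qquad
\kappa_T(\nu)=\min\{D(\mu):\mu\text{ extends }\nu\}.
\]
Arrays with constant rows show that extensions exist. Entropy is at most the
logarithm of the size of the support, and so
\begin{equation}\label{supp}
\kappa_T(\nu)\geq\kappa_T(S)\qquad\text{whenever }\nu(S)=1.
\end{equation}

Call $A\subset V^h$ an $s$\emph{-cylinder} if membership in $A$ is determined by
some fixed set of at most $s$ coordinates. Write $\nu|A$ for $\nu$ conditioned on
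$A$, and set $\eta(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$.

\begin{theorem}\label{cond}
Let $\nu$ be a distribution on $V^h$ with $\nu(S)=1$, and let $A$ be an
$s$-cylinder with $\nu(A)=\beta>0$. Then
\[
\kappa_T(\nu|A)-\kappa_T(S)\leq
\frac{\kappa_T(\nu)-\kappa_T(S)+T^s\eta(\beta)}{\beta}.
\]
\end{theorem}

Think of $\kappa_T$ as a cost. A condition on $s$ coordinates adds a cost of
order $T^s(1+\log(1/\beta))$, and it multiplies the cost already incurred by
$1/\beta$. Hence the order of the conditions matters. We first impose conditions
on fewer than $k$ coordinates, whose cost is $o(T^k)$. We next impose one unlikely
edge, at a logarithmic price, and last the edges of constant probability. Choosing
a suitable $S$ resets the cost to zero, which lets us afford a second unlikely
edge in Theorem \ref{simplex}.

The symmetrization in the proof is an entropy form of the H\"older inequality that
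makes complete partite hypergraphs weakly norming; see \cite{Hat,CL}.
Conditionally independent copies are used similarly in work on Sidorenko's
conjecture \cite{Sze}. Paying for the pattern of edges on a small set goes back
to \cite{Nik08}.

\section{Proofs}

\subsection{Notation and preliminaries}

Logarithms are natural. We use the bounds $\eta(\beta)\leq1$ and
$\eta(\beta)\leq\beta(1+\log(1/\beta))$. Unless another distribution is named,
$\PP$ and $\E$ refer to the uniform one. The uniform distribution $\nu$ on $V^h$
satisfies $\kappa_T(\nu)=\kappa_T(V^h)=0$.

We write $V=V(G)$ and identify $G$ with its symmetric indicator function on
$V^k$. For $x\in V^h$ and $e\subset[h]$, let $x_e=(x_a)_{a\in e}$. We take
$V(F)=[h]$ and $m=e(F)$, and let $\Hom\subset V^h$ be the set of homomorphisms
from $F$ to $G$.

We use the supersaturation theorem of Erd\H{o}s and Simonovits \cite{ESi}:
\emph{for every $F$ and $\eps>0$ there is $\zeta>0$ such that every $k$-graph of
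large order $n$ and density at least $\pi(F)+\eps$ has at least $\zeta n^h$ copies
of $F$.}

List the entries of an array in a fixed order, and call an entry a \emph{repeat}
if it equals an earlier one. For a uniformly random $h\times2t$ array,
\begin{equation}\label{rep}
\PP(\text{at least $t$ repeats})\leq\binom{2ht}{t}\Big(\frac{2ht}{n}\Big)^t
\leq\Big(\frac{11h^2t}{n}\Big)^t.
\end{equation}
If there are fewer than $t$ repeats, then each row has $t$ entries that are not
repeats, and all these entries are distinct. This proves the following lemma.

\begin{lemma}\label{extract}
If $S\subset V^h$ and $\kappa_{2t}(S)<t\log\big(n/(11h^2t)\big)$, then there are
disjoint $t$-sets $U_1,\ldots,U_h$ with $U_1\times\cdots\times U_h\subset S$.
\hfill$\Box$
\end{lemma}

For $S=\Hom$, the conclusion says that $F(t)\subset G$.

\subsection{Proofs of Theorems \ref{cond} and \ref{blow}}

\begin{lemma}\label{sym}
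For every distribution $\mu$ on arrays there are distributions $\mu^j$,
$j\in[T]^h$, such that $\mu^j$ extends the law of $\mathbf x_j$ under $\mu$, and
the average of $D(\mu^j)$ over $j$ is at most $D(\mu)$.
\end{lemma}

\begin{proof}
For $a\in[h]$ and $l\in[T]$, define $\mu^{a,l}$ as follows. Sample the collection
$\mathbf y$ of rows other than row $a$ from its law under $\mu$. Then fill row $a$
with $T$ independent samples from the conditional law of $x_{a,l}$ given
$\mathbf y$. By the subadditivity of conditional entropy,
\[
\frac1T\sum_{l=1}^T\Ent(\mu^{a,l})
=\Ent(\mathbf y)+\sum_{l=1}^T\Ent(x_{a,l}\mid\mathbf y)\geq\Ent(\mu).
\]
Moreover, the law of $\mathbf x_i$ under $\mu^{a,l}$ is the law of
$\mathbf x_{i'}$ under $\mu$, where $i'$ is obtained from $i$ by changing $i_a$ to
$l$. To construct $\mu^j$, apply this operation successively with
$(a,l)=(1,j_1),\ldots,(h,j_h)$. Both claims follow by using the two observations
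at each step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}]
Let $\mu$ extend $\nu$, with $D(\mu)=\kappa_T(\nu)$. Sample $\mathbf x$ from $\mu$
and set
\[
I=\{i\in[T]^h:\mathbf x_i\in A\}.
\]
Since $A$ is an $s$-cylinder, $I$ is determined by at most $T^s$ indicator
variables, each with mean $\beta$. Hence $\Ent(I)\leq T^s\eta(\beta)$. Let $\mu_I$
be the conditional law of $\mathbf x$ given $I$. By the chain rule, the mean of
$D(\mu_I)$ is $D(\mu)+\Ent(I)$.

Choose $j\in[T]^h$ uniformly and independently of $\mathbf x$. Apply Lemma
\ref{sym} to $\mu_I$, and put
\[
X=D(\mu_I^j)-\kappa_T(S).
\]
The mean of $X$ is at most $\kappa_T(\nu)-\kappa_T(S)+T^s\eta(\beta)$. Also
$X\geq0$ by (\ref{supp}), since $\mu_I^j$ extends a distribution supported on $S$.
The event $j\in I$ has probability $\beta$. Therefore the conditional mean of $X$
given this event is at most the right side of the required inequality.

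Let $\mu'$ be the mixture of the distributions $\mu_I^j$, where $(I,j)$ is
conditioned on $j\in I$. Under $\mu'$, each transversal has the law of
$\mathbf x_j$ given $\mathbf x_j\in A$. Thus $\mu'$ extends $\nu|A$. Since $D$ is
convex, $D(\mu')-\kappa_T(S)$ is at most the conditional mean of $X$.
\end{proof}

Suppose that $\nu(S)=1$, and that $P$ is an intersection of at most $r$ sets, each
an $s$-cylinder, with $\nu(P)>0$. Condition on these sets one at a time. The
successive conditional probabilities have product $\nu(P)$, so Theorem \ref{cond}
gives
\begin{equation}\label{iter}
\kappa_T(\nu|P)-\kappa_T(S)\leq\frac{\kappa_T(\nu)-\kappa_T(S)+rT^s}{\nu(P)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{blow}]
The set $\Hom$ is an intersection of $m$ sets, each a $k$-cylinder. Apply
(\ref{iter}) with $\nu$ uniform and $S=V^h$. By (\ref{supp}),
$\kappa_{2t}(\Hom)\leq m(2t)^k/\gamma$, and Lemma \ref{extract} completes the
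proof.
\end{proof}

The next lemma records the order of conditioning described in Section \ref{abs}.

\begin{lemma}\label{three}
Let $s\geq1$, $\nu(S)=1$ and $\kappa_T(\nu)=\kappa_T(S)$. Let $P$ be an
intersection of at most $r$ sets, each an $(s-1)$-cylinder. Let $B$ be an
$s$-cylinder, and let $Q$ be an intersection of at most $r$ sets, each an
$s$-cylinder. Suppose that $\sigma,d,q>0$ satisfy
\[
\nu(P)\geq\sigma,\qquad\nu(B\mid P)\geq d,\qquad\nu(Q\mid P\cap B)\geq q,\qquad
T\geq r/(\sigma d).
\]
Then
\[
\kappa_T(S\cap P\cap B\cap Q)\leq\kappa_T(S)+\frac{\log(1/d)+r+2}{q}\,T^s.
\]
\end{lemma}

\begin{proof}
By (\ref{iter}), $\kappa_T(\nu|P)-\kappa_T(S)\leq rT^{s-1}/\sigma\leq dT^s$.
Theorem \ref{cond} then gives
\[
\kappa_T(\nu|P\cap B)-\kappa_T(S)\leq T^s+(1+\log(1/d))T^s.
\]
Now apply (\ref{iter}) to $Q$, and use (\ref{supp}).
\end{proof}

\subsection{Proof of Theorem \ref{eh}}

\begin{proof}
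Let $t=\lceil c(\log n/\log\log n)^{1/(k-1-1/m)}\rceil$, where $c>0$ is small.
Set $T=2t$ and $\theta=T^{-1/m}$. For large $n$ we have $\theta\leq1/4$.

Let $V(H)=[h]$, and list all $k$-subsets of $[h]$ as $e_1,\ldots,e_m$. Say that
$x\in V^h$ \emph{agrees at} $e_i$ if $G(x_{e_i})=H(e_i)$. Let $p_j$ be the
probability that $x$ agrees at $e_1,\ldots,e_j$, so that $p_0=1$. No injective $x$
agrees everywhere, and hence $p_m\leq h^2/n<\theta^m$. Take the least $j$ with
$p_{j+1}<\theta p_j$. Then $p_j\geq\theta^{m-1}$.

Put $e=e_{j+1}$. For a choice of the coordinates outside $e$, let $P\subset V^k$
be the set of all $x_e$ for which $x$ agrees at $e_1,\ldots,e_j$. Let $P'$ be the
part of $P$ where $x$ also agrees at $e$. The average of
$\PP(P)-\PP(P')/(2\theta)$ over all choices exceeds $p_j/2$. We may therefore fix
a choice with
\[
\PP(P)>\theta^{m-1}/2\qquad\text{and}\qquad\PP(P'\mid P)<2\theta\leq1/2.
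\]

Each of $e_1,\ldots,e_j$ misses an element of $e$, so $P$ is an intersection of
$k$ sets, each a $(k-1)$-cylinder. Condition the uniform distribution on $P$,
using (\ref{iter}), and then on the complement of $P'$, using Theorem \ref{cond}.
Since $\eta(1-\beta)=\eta(\beta)$ and $\eta$ increases on $[0,1/2]$, we obtain
\[
\kappa_T(P\setminus P')\leq2\big(2k\,\theta^{1-m}T^{k-1}+\eta(2\theta)T^k\big)
=O_k\big(T^{k-1/m}\log T\big).
\]
If $c$ is small and $n$ is large, this is less than $\frac12t\log n$. Lemma
\ref{extract} now gives disjoint $t$-sets with
$U_1\times\cdots\times U_k\subset P\setminus P'$. The function $G$ is constant on
$P\setminus P'$, so these sets are homogeneous.
\end{proof}

\subsection{A regularity lemma}

The remaining results need a simple regularity lemma. Its proof is the usual
energy increment argument; compare \cite{Tao}.

A \emph{coloring} is a map $\chi:V^{k-1}\to[N]$. For $\ell\geq k$, put two tuples
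of $V^\ell$ in the same \emph{cell} if they give the same value of
$\chi(x_{a_1},\ldots,x_{a_{k-1}})$ for every sequence of distinct indices
$a_1,\ldots,a_{k-1}$. There are at most $N^{\ell^k}$ cells. Each is an
intersection of at most $\ell^k$ sets, each a $(k-1)$-cylinder.

For $y\in V^k$, let $W(y)$ be the average of $G$ over the cell of $y$. Then $W$ is
symmetric and $\E W=\rho(G)$. For each $k$-set $e\subset[\ell]$, the value
$W(x_e)$ is constant on every cell of $V^\ell$. We call it the \emph{weight} of
$e$ in that cell.

\begin{lemma}\label{reg}
For all $\ell\geq k$ and $\delta>0$ there is $N_0$ such that every $k$-graph $G$
has a coloring with at most $N_0$ colors and the following property. For every
$k$-set $e\subset[\ell]$ and every $a\in e$,
\[
\E\,\Big|\,\E\big[G(x_e)-W(x_e)\ \big|\ \cell(x),\ (G(x_f))_{f\neq e},\
(x_b)_{b\neq a}\big]\Big|\leq\delta,
\]
where $x\in V^\ell$ is uniform and $f$ ranges over $k$-subsets of $[\ell]$.
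\end{lemma}

\begin{proof}
Start with one color. Suppose that the current coloring $\chi$ fails for $e$ and
$a$, and let $\varphi(x)\in\{-1,1\}$ be the sign of the conditional expectation.
Fix the coordinates outside $e$ so that the average of $(G-W)\varphi$ over $x_e$
exceeds $\delta$.

For each $b\in e$, give the $(k-1)$-tuple $x_{e\setminus\{b\}}$ a label. The label
records the values of $\chi$ and $G$ on all subtuples of $x$ that avoid the index
$b$. Every $(k-1)$-set, and every $k$-set other than $e$, avoids some $b\in e$.
Hence the $k$ labels determine $\cell(x)$ and $(G(x_f))_{f\neq e}$. Once
$x_{e\setminus\{a\}}$ is given, $\varphi$ is a function of these data. Add the
table of this function to the label of $x_{e\setminus\{a\}}$.

Let $\chi'$ be the common refinement of $\chi$ and the $k$ labelings, and let $W'$
be its weight function. The number of colors of $\chi'$ is bounded in terms of
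$\ell$ and the number of colors of $\chi$. The function $\varphi$ is constant on
the new cells of $V^k$, and so
\[
\delta<\E(G-W)\varphi=\E(W'-W)\varphi\leq\big(\E W'^2-\E W^2\big)^{1/2}.
\]
Since $0\leq\E W^2\leq1$, the process stops within $\delta^{-2}$ steps.
\end{proof}

Fix such a coloring. For a family $\mathcal E$ of $k$-subsets of $[\ell]$, put
\[
\Delta_{\mathcal E}=\prod_{e\in\mathcal E}G(x_e)-\prod_{e\in\mathcal E}W(x_e),
\qquad Z_{\mathcal E}=\big|\E[\Delta_{\mathcal E}\mid\cell(x)]\big|.
\]
If every member of $\mathcal E$ contains $\ell$, put also
\[
Z^*_{\mathcal E}=\big|\E[\Delta_{\mathcal E}\mid\cell(x),x_1,\ldots,x_{\ell-1}]\big|.
\]
Replacing $G$ with $W$ in one factor at a time, and taking $a=\ell$ for the second
inequality, we get from Lemma \ref{reg} that
\begin{equation}\label{count}
\E Z_{\mathcal E}\leq|\mathcal E|\delta\qquad\text{and}\qquad
\E Z^*_{\mathcal E}\leq|\mathcal E|\delta.
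\end{equation}
The same holds if, for some of the sets $e$, the factors $G$ and $W$ are replaced
with $1-G$ and $1-W$.

We select cells by the following rule. If a union of cells has measure at least
$\zeta$ and $Z\geq0$ is a function on $V^\ell$, then one of these cells $P$
satisfies
\begin{equation}\label{select}
\PP(P)\geq\frac{\zeta}{2N_0^{\ell^k}}\qquad\text{and}\qquad
\E[Z\mid P]\leq\frac{2\,\E Z}{\zeta}.
\end{equation}
Indeed, the cells violating the first inequality have total measure at most
$\zeta/2$. In every application $\zeta$ will be independent of $\delta$. Thus we
can make $\E[Z\mid P]$ as small as we wish, while $\PP(P)$ stays bounded away from
zero as $n$ grows.

\subsection{Proofs of Theorems \ref{linear} and \ref{general}}

Below, $\eps$ is small in terms of $F$, and $n$ is large in terms of $F$ and
$\eps$. Constants implicit in $O_F$ do not depend on $\eps$.

\begin{lemma}\label{one}
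Let $\zeta=\zeta(F,\eps)>0$ and $\eps/2\leq b\leq1$. Suppose that for every
coloring, a set of measure at least $\zeta$ in $V^h$ is covered by cells in which
all edges of $F$ have weight at least $\eps/2$, and all but at most one have
weight at least $b$. Then for $T>T_0(F,\eps)$,
\[
\kappa_T(\Hom)=O_F\big(b^{1-m}\log(1/\eps)\,T^k\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{reg} with $\ell=h$ and small $\delta$, and let $Z$ be the sum of
$Z_{\mathcal E}$ over all $\mathcal E\subset E(F)$. By (\ref{count}) and
(\ref{select}), one of the specified cells $P$ has measure at least
$\sigma(F,\eps)>0$ and satisfies $Z\leq(\eps/2)^m/2$.

Let $w_e$ be the weights in $P$. For each $\mathcal E\subset E(F)$, the
conditional probability in $P$ that all $x_e$ with $e\in\mathcal E$ are edges lies
between $\frac12\prod_{\mathcal E}w_e$ and $\frac32\prod_{\mathcal E}w_e$. Let
$e_1$ be an edge of least weight. Let $B$ be the event $G(x_{e_1})=1$, and let $Q$
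be the event that all other edges of $F$ are mapped to edges. Then
\[
\PP(B\mid P)\geq\eps/4\qquad\text{and}\qquad\PP(Q\mid P\cap B)\geq b^{m-1}/3.
\]
Apply Lemma \ref{three} with $\nu$ uniform, $S=V^h$, $s=k$ and $r=h^k$.
\end{proof}

By Lemma \ref{extract}, a bound $\kappa_T(\Hom)\leq KT^k$ for all
$T>T_0(F,\eps)$, where $K=K(F,\eps)$, implies that for large $n$,
\begin{equation}\label{finish}
F(t)\subset G,\qquad\text{where}\quad
t=\Big\lfloor\Big(\frac{\log n}{2^{k+1}K}\Big)^{1/(k-1)}\Big\rfloor.
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\rho(G)\geq\pi(F)+\eps$. For any coloring, the $k$-sets on which
$W\geq\eps/2$ form a $k$-graph of density at least $\pi(F)+\eps/3$. By
supersaturation, Lemma \ref{one} applies with $b=\eps/2$, and (\ref{finish}) gives
the lower bound.

For the upper bound, take an $F$-free $k$-graph of order $n$ and maximum size. Add
each missing edge independently with probability $u=2\eps/(1-\pi(F))$. With high
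probability, the density becomes at least $\pi(F)+\eps$.

A copy of $F(t)$ contains $t^h$ transversal copies of $F$. Each of them uses an
added edge, and each edge lies in $t^{h-k}$ of them. Hence at least $t^k$ of the
$mt^k$ edges of $F(t)$ are added ones. For small $\eps$, the expected number of
copies of $F(t)$ is therefore at most
\[
n^{ht}\,(2^mu)^{t^k}\leq n^{ht}\,\eps^{t^k/2}.
\]
This is $o(1)$ if $t^{k-1}\geq4h\log n/\log(1/\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Only the lower bound remains. Let $a$ be as in (\ref{lin}), and set
$b=\min\{1/2,\,a/(2m^2)\}$. Let $\rho(G)\geq\pi(F)+\eps$, and consider any
coloring. Call a $k$-tuple \emph{light} if $\eps/2\leq W<b$ on it. Define a
function $U:V^k\to[0,1]$ by
\[
U=0\ \text{ if }W<\eps/2,\qquad U=2W\ \text{ on light tuples},\qquad
U=W\ \text{ if }W\geq b.
\]
Let $\omega=\E[W\cdot\mathbf 1_{\rm light}]$. Then
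$\E U\geq\pi(F)+\eps/2+\omega$. Apply (\ref{lin}) to the random $k$-graph with
independent edges of probabilities $U$, and take expectations. This gives
\[
\E\prod_{e\in E(F)}U(x_e)\geq a(\eps/2+\omega)-O_F(1/n).
\]
The tuples $x$ with at least two light edges contribute at most
$\binom m2\cdot2\omega\cdot2b\leq a\omega$ to the left side. So the other tuples
with a nonzero product have measure at least $a\eps/4$.

Thus Lemma \ref{one} applies, with $\zeta=a\eps/4$ and with $b$ depending only on
$F$. The theorem follows from (\ref{finish}).
\end{proof}

\subsection{Proof of Theorem \ref{simplex}}

Here we can only guarantee a cell with at most two edges of small weight. We first
count blow-ups of one of them. We then treat the other by applying Lemma
\ref{three} relative to these blow-ups.\bigskip

\begin{proof}
The upper bound is part of Theorem \ref{general}. If $m=1$, then $F$ is linearly
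supersaturated, so assume that $m\geq2$. Let $\rho(G)\geq\pi(F)+\eps$, and set
\[
h=k+1,\qquad b=k!/k^k,\qquad q=b^{m-2},\qquad L=\log(1/\eps).
\]
By (\ref{finish}), it is enough to prove that $\kappa_T(\Hom)=O_F(LT^k)$ for
$T>T_0(F,\eps)$.\medskip

\emph{Step 1: choosing a cell.} Given a coloring, let $G_1$ consist of the
$k$-sets with $W\geq b$, and $G_2$ of those with $\eps/2\leq W<b$. Then
$\rho(G_1)+b\rho(G_2)\geq\pi(F)+\eps/3$. A random partition of $V$ shows that
$G_2$ has a $k$-partite subgraph $G_2'$ with $\rho(G_2')\geq b\rho(G_2)$. Hence
the supersaturation theorem applies to $G_1\cup G_2'$.

Any $k+1$ vertices span at most two edges of a $k$-partite $k$-graph. So there are
$\zeta=\zeta(F,\eps)>0$ and distinct edges $e_1,e_2$ of $F$ such that the cells of
$V^h$ whose weights satisfy
\begin{equation}\label{weights}
w_{e_1},w_{e_2}\geq\eps/2,\qquad w_e\geq b\quad\text{for all other }e\in E(F),
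\end{equation}
have total measure at least $\zeta$.

Use the coloring of Lemma \ref{reg}, with $\ell=h$ and small $\delta$. Relabel $F$
so that $e_1=[k]$, and write $x=(y,z)$, with $y\in V^k$ and $z\in V$. Every member
of $\mathcal E=E(F)\setminus\{e_1\}$ contains $h$. By (\ref{count}) and
(\ref{select}), there is a cell $P$ satisfying (\ref{weights}) and
\begin{equation}\label{err}
\E\big[Z_{\{e_1\}}+Z^*_{\{e_2\}}+Z^*_{\mathcal E}\ \big|\ P\big]\leq\eps^2q/32,
\end{equation}
whose measure $\sigma$ is bounded below in terms of $F$ and $\eps$.

Let $B$ be the event $G(x_{e_2})=1$, and let $Q$ be the event that $G(x_e)=1$ for
all $e\in\mathcal E\setminus\{e_2\}$. For $y\in V^k$, let $c_0(y)$, $c_1(y)$ and
$c_2(y)$ be the proportions of $z$ for which $(y,z)$ lies in $P$, in $P\cap B$ and
in $P\cap B\cap Q$, respectively. For $X\subset V^h$, write
$X_z=\{y:(y,z)\in X\}$.\medskip

\emph{Step 2: the first edge.} On $P$, the functions $Z^*_{\{e_2\}}$ and
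$Z^*_{\mathcal E}$ depend only on $y$. Let $A$ be the set of $y\in V^k$ such that
\[
G(y)=1,\qquad c_0(y)\geq\eps\sigma/16,\qquad
Z^*_{\{e_2\}}+Z^*_{\mathcal E}\leq\eps q/4.
\]
We have $\prod_{\mathcal E}w_e\geq qw_{e_2}\geq\eps q/2$. Thus every $y\in A$
satisfies $c_1\leq\frac32w_{e_2}c_0$ and $c_2\geq\frac12qw_{e_2}c_0$, and
consequently
\begin{equation}\label{ratios}
c_2(y)\geq\frac q3\,c_1(y)\qquad\text{and}\qquad c_2(y)\geq\frac{\eps q}4\,c_0(y).
\end{equation}

Given $P$, the first condition defining $A$ holds with probability at least
$\eps/2-\eps/32$, by (\ref{err}). The second fails with probability at most
$\eps/16$. The third fails with probability at most $\eps/8$, by (\ref{err}) and
Markov's inequality. Hence $\PP(y\in A\mid P)\geq\eps/4$. Averaging over $z$, we
find $z_0$ with
\[
\PP(A\cap P_{z_0})\geq\frac{\eps\sigma}8+\frac\eps8\,\PP(P_{z_0}).
\]
Apply Lemma \ref{three} in $V^k$, with the uniform distribution and $s=k$, to the
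three sets $P_{z_0}$, $A$ and $V^k$. For large $T$ we obtain
\begin{equation}\label{first}
\kappa_T(A)=O_F(LT^k).
\end{equation}

\emph{Step 3: the second edge.} Let $\mu$ be uniform on the $k\times T$ arrays
that have all their transversals in $A$. It is invariant under permutations within
rows, so it extends some distribution $\nu$ on $A$. Since $D(\mu)=\kappa_T(A)$,
inequality (\ref{supp}) gives $\kappa_T(\nu)=\kappa_T(A)$. We need nothing else
about $\nu$, because (\ref{ratios}) holds at every point of $A$. Set
\[
\alpha_0(z)=\nu(P_z),\qquad\alpha_1(z)=\nu(P_z\cap B_z),\qquad
\alpha_2(z)=\nu(P_z\cap B_z\cap Q_z).
\]
The average of $\alpha_i$ over $z$ equals the mean of $c_i$ under $\nu$. On $A$ we
have
\[
c_2-\frac q{12}\,c_1-\frac{\eps q}{16}\,c_0\geq\frac{c_2}2\geq2\sigma',
\qquad\text{where }\sigma'=\frac{\eps^2q\sigma}{256}.
\]
As $\alpha_2\leq1$, a proportion at least $\sigma'$ of the vertices $z$ satisfy
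\[
\alpha_2(z)\geq\sigma'+\frac q{12}\,\alpha_1(z)+\frac{\eps q}{16}\,\alpha_0(z).
\]
Fix such a vertex $z$. Then
\[
\nu(P_z)\geq\sigma',\qquad\nu(B_z\mid P_z)\geq\eps q/16,\qquad
\nu(Q_z\mid P_z\cap B_z)\geq q/12.
\]

Every $y\in A$ has $c_0(y)>0$, so it already satisfies those conditions defining
$P$ that do not involve $z$. Therefore $P_z$ coincides on $A$ with an intersection
of at most $h^k$ sets, each a $(k-2)$-cylinder. The set $B_z$ is a
$(k-1)$-cylinder, and $Q_z$ is an intersection of $m-2$ such cylinders. Lemma
\ref{three}, with $S=A$ and $s=k-1$, gives for large $T$
\begin{equation}\label{second}
\kappa_T(A\cap B_z\cap Q_z)\leq\kappa_T(A)+O_F(LT^{k-1}).
\end{equation}

\emph{Step 4: the last row.} For an array $\mathbf y$ in the support of $\mu$, let
$f(\mathbf y)$ be the proportion of $z$ such that all transversals of $\mathbf y$
lie in $B_z\cap Q_z$. By (\ref{second}),
\[
\E_\mu f\geq\sigma'\exp\big(-O_F(LT^{k-1})\big).
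\]
Appending to $\mathbf y$ a row of $T$ such vertices produces an array with all
transversals in $\Hom$. Hence, by Jensen's inequality,
\[
\exp(-\kappa_T(\Hom))\geq\exp(-\kappa_T(A))\,\E_\mu f^T
\geq\exp(-\kappa_T(A))\,(\E_\mu f)^T.
\]
With (\ref{first}), this gives $\kappa_T(\Hom)\leq O_F(LT^k)+T\log(1/\sigma')$.
The last term is at most $T^k$ for large $T$, and the proof is complete.
\end{proof}

\subsection{Proofs of Corollary \ref{fano} and Theorem \ref{spectral}}

Let $p(s)\leq s^3/8$ be the size of the balanced complete bipartite $3$-graph of
order $s$. This $3$-graph contains no Fano plane. Mubayi \cite{Mub13} proved the
following statement, which includes the fact that the Fano plane has Tur\'an
density $3/4$.\medskip

\textbf{Theorem D} \emph{There is $c>0$ such that if $s$ is large and
$1\leq q\leq cs^2$, then every $3$-graph of order $s$ with $p(s)+q$ edges contains
at least $cqs^4$ copies of the Fano plane.}\medskip

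\begin{proof}[Proof of Corollary \ref{fano}]
Let $F$ be the Fano plane and $\rho(G)=3/4+\eps$, with $\eps>0$. Set
$s=\lceil K/\eps\rceil$, where $K$ is a large absolute constant. Passing to a
blow-up of $G$, we may assume that $s$ divides $n$.

Order the vertices by $g(v)=\E\,G(v,\cdot,\cdot)$, and cut them into $s$
consecutive blocks of equal size. Let $r_i$ be the difference between the largest
and the smallest value of $g$ on block $i$, so that $\sum r_i\leq1$. Independently
pick a uniform vertex $v_i$ from each block. Let $Y$ be the number of edges these
vertices span, and let $Y_i$ be the number of such edges containing $v_i$. Then
\[
\E Y\geq(\rho(G)-3/s)s^3/6\geq s^3/8+(K-3)s^2/6.
\]
We have $\E[Y_i\mid v_i]=s^2g(v_i)/2+O(s)$. Changing any other sampled vertex
changes $Y_i$ by at most $s$, so $\mathrm{Var}(Y_i\mid v_i)=O(s^3)$. Since $Y-Y_i$
does not depend on $v_i$, the Efron--Stein inequality gives
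\[
\mathrm{Var}\,Y\leq\sum_i\mathrm{Var}\,Y_i=\sum_iO(s^4r_i^2+s^3)=O(s^4).
\]
For large $K$, Chebyshev's inequality shows that $Y\geq s^3/8+s^2$ with
probability at least $1/2$. By Theorem D, the expected number of Fano planes in
the sample is $\Omega(s^6)$. This expectation is at most $s^7d(F,G)$, and so
$d(F,G)=\Omega(1/s)=\Omega(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Rescaling a nonnegative maximizing vector, we get $u:V\to[0,\infty)$ with
$\E u^p=1$ and
\[
\E\,G(y_1,\ldots,y_k)\,u(y_1)\cdots u(y_k)\geq\pi(F)+\eps.
\]
Define $K$ by $kK^{1-p}=\eps/2$, and let $u'=u\cdot\mathbf 1_{u\leq K}$. Since
$\E u\leq1$ and $\E(u-u')\leq K^{1-p}$, replacing $u$ with $u'$ lowers the left
side by at most $\eps/2$.

Keep each vertex $v$ independently with probability $u'(v)/K$, and let $G'$ be the
induced subgraph. Then $\E\,k!\,e(G')\geq(\pi(F)+\eps/2)(n/K)^k$, while $G'$ has
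order at most $n/K+n^{2/3}$ with probability $1-o(1)$. So for large $n$, some such
$G'$ has order at least $\sqrt n$ and density at least $\pi(F)+\eps/3$. Apply
Theorem \ref{simplex} or Theorem \ref{linear} to $G'$.
\end{proof}

\subsection{Proof of Theorem \ref{rodl}}

\begin{proof}
We may assume that $\eps<1/2$. Set $m=\binom hk$ and $\xi=\eps/2^{k+3}$, and fix
an integer $r\geq\max\{h,k^2/\eps\}$. By Ramsey's theorem, choose $\ell$ so that
every $3$-coloring of the $k$-subsets of $[\ell]$ has a monochromatic $r$-set.

By Lemma \ref{reg}, (\ref{count}) and (\ref{select}), there is a cell
$P\subset V^\ell$ of measure at least $\sigma(H,\eps)>0$ with the following
property. Any prescribed values of any collection of the variables $G(x_e)$ have
conditional probability in $P$ within $\xi^m/2$ of the corresponding product of
factors $w_e$ and $1-w_e$.

No $h$-subset of $[\ell]$ can have all its weights in $[\xi,1-\xi]$. Otherwise a
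proportion at least $\sigma\xi^m/2$ of all $h$-tuples would agree with $H$ on
every $k$-set, and for large $n$ one of them would be injective. So there is an
$r$-set $R\subset[\ell]$ whose weights are all below $\xi$ or all above $1-\xi$.
Call a $k$-tuple \emph{wrong} if it is an edge in the first case, and if it is not
an edge in the second. For each $k$-set $e\subset R$, the tuple $x_e$ is wrong with
conditional probability at most $2\xi$.

Let $t=\lceil c(\log n)^{1/(k-2)}\rceil$ and $T=2t$. By (\ref{iter}), the uniform
distribution on $P$ has an extension $\mu$ with $D(\mu)\leq\ell^kT^{k-1}/\sigma$.
Every event $\mathcal B$ satisfies the standard entropy inequality
\[
\mu(\mathcal B)\log\big(1/\PP(\mathcal B)\big)\leq D(\mu)+\log2.
\]
By (\ref{rep}), if $c$ is small and $n$ is large, an array sampled from $\mu$ has
fewer than $t$ repeats with probability greater than $1/2$.

Now count the choices of $k$ positions, in $k$ different rows indexed by $R$, whose
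entries form a wrong tuple. By Markov's inequality, with probability at least $1/2$
their number is at most
\[
4\xi\binom rkT^k=\frac\eps2\binom rkt^k.
\]
Take an array with both properties, and choose $t$ entries that are not repeats in
each row indexed by $R$. These form a set $U$ of $rt$ vertices. The proportion of
$k$-subsets of $U$ with two vertices from the same row is at most
$\binom k2/r\leq\eps/2$. Hence at most $\eps\binom{|U|}k$ of the $k$-subsets of $U$
are wrong, and $U$ is $\eps$-homogeneous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST}M. Amir, A. Shapira, and M. Tyomkyn, Two Erd\H{o}s--Hajnal-type
theorems in hypergraphs, \emph{arXiv:1805.07781}.

\bibitem{BE}B. Bollob\'as and P. Erd\H{o}s, On the structure of edge graphs,
\emph{Bull. London Math. Soc.} \textbf{5} (1973), 317--321.

\bibitem{BES}B. Bollob\'as, P. Erd\H{o}s, and M. Simonovits, On the structure of
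edge graphs II, \emph{J. London Math. Soc.} \textbf{12} (1976), 219--224.

\bibitem{CS}V. Chv\'atal and E. Szemer\'edi, On the Erd\H{o}s--Stone theorem,
\emph{J. London Math. Soc.} \textbf{23} (1981), 207--214.

\bibitem{CFS}D. Conlon, J. Fox, and B. Sudakov, Erd\H{o}s--Hajnal-type theorems
in hypergraphs, \emph{J. Combin. Theory Ser. B} \textbf{102} (2012), 1142--1154.

\bibitem{CL}D. Conlon and J. Lee, Finite reflection groups and graph norms,
\emph{Adv. Math.} \textbf{315} (2017), 130--165.

\bibitem{Erd64}P. Erd\H{o}s, On extremal problems of graphs and generalized
graphs, \emph{Israel J. Math.} \textbf{2} (1964), 183--190.

\bibitem{Erd69}P. Erd\H{o}s, On the number of complete subgraphs and circuits
contained in graphs, \emph{\v{C}asopis P\v{e}st. Mat.} \textbf{94} (1969),
290--296.

\bibitem{ESi}P. Erd\H{o}s and M. Simonovits, Supersaturated graphs and
hypergraphs, \emph{Combinatorica} \textbf{3} (1983), 181--192.

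\bibitem{FWZ}J. Fox, Y. Wigderson, and Y. Zhou, Finding blowups one vertex at a
time, \emph{arXiv:2605.23301}.

\bibitem{Hat}H. Hatami, Graph norms and Sidorenko's conjecture, \emph{Israel J.
Math.} \textbf{175} (2010), 125--150.

\bibitem{KN}L. Kang and V. Nikiforov, Extremal problems for the $p$-spectral
radius of graphs, \emph{Electron. J. Combin.} \textbf{21} (2014), P3.21.

\bibitem{KLM}P. Keevash, J. Lenz, and D. Mubayi, Spectral extremal problems for
hypergraphs, \emph{SIAM J. Discrete Math.} \textbf{28} (2014), 1838--1854.

\bibitem{Mub13}D. Mubayi, Counting substructures II: hypergraphs,
\emph{Combinatorica} \textbf{33} (2013), 591--612.

\bibitem{Mub26}D. Mubayi, Large blow-ups of uniform hypergraphs,
\emph{arXiv:2611.33108}.

\bibitem{Nik08}V. Nikiforov, Graphs with many $r$-cliques have large complete
$r$-partite subgraphs, \emph{Bull. London Math. Soc.} \textbf{40} (2008), 23--25.

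\bibitem{NikA}V. Nikiforov, An analytic theory of extremal hypergraph problems,
\emph{arXiv:1305.1073}.

\bibitem{Rod}V. R\"odl, On universality of graphs with uniformly distributed
edges, \emph{Discrete Math.} \textbf{59} (1986), 125--134.

\bibitem{RS}V. R\"odl and M. Schacht, Complete partite subgraphs in dense
hypergraphs, \emph{Random Structures Algorithms} \textbf{41} (2012), 557--573.

\bibitem{Sze}B. Szegedy, An information theoretic approach to Sidorenko's
conjecture, \emph{arXiv:1406.6738}.

\bibitem{Tao}T. Tao, A variant of the hypergraph removal lemma, \emph{J. Combin.
Theory Ser. A} \textbf{113} (2006), 1257--1280.

\end{thebibliography}
\end{document}
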